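\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Simple Deterministic $0.385$-Approximation for Non-monotone Submodular Maximization under Matroid and Knapsack Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Gao, Lin, Sun and Zhang showed that a non-negative submodular function can be maximized deterministically to within $0.385-O(\eps)$ over a matroid, using $O_\eps(n^5)$ queries, and to within $1/e-O(\eps)$ over a knapsack. Their proof rests on the extended multilinear extension and its pipage rounding theorem. We give a short proof that uses neither. We color independent sets with a constant number of colors and sample the colors in two nearly equivalent ways. One way makes it easy to insert an element and the other makes it easy to delete one. Together they derandomize both the greedy phase and swap rounding. The proof gives ratio $0.385$ with $O(n^3)$ queries, and the only results it quotes are two classical basis exchange properties. A known reduction to partition matroids, which we also prove, then gives $0.385-\eps$ for a knapsack.
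\end{abstract}

\section{Introduction}

Cuts, coverage and many other objectives in subset selection exhibit diminishing returns. Let $\N$ be a ground set of size $n$, and for $f:2^\N\to\R$ write $f(u\mid S)=f(S+u)-f(S)$. The function $f$ is \emph{submodular} if
\[
f(u\mid S)\ge f(u\mid T)\qquad\text{whenever } S\subseteq T\subseteq\N \text{ and } u\notin T.
\]

For monotone $f$, Nemhauser et al.~\cite{NWF} obtained the ratio $1-1/e$ under a cardinality constraint. C\u{a}linescu et al.~\cite{CCPV} extended it to matroids by optimizing the multilinear extension and rounding the result. For non-monotone $f$, this approach has given the ratios $1/e$~\cite{FNS}, $0.385$~\cite{BF19}, $0.401$~\cite{BF24a} and, recently, $2\sqrt3-3$~\cite{AD}, up to arbitrarily small losses. These algorithms are randomized, since they estimate the multilinear extension by sampling.

Deterministic algorithms have developed along two lines. The first is combinatorial. It includes the ratios $1/4-\eps$~\cite{LMNS} and $0.305-\eps$~\cite{CNPK} for a matroid and $1/4$ for a knapsack~\cite{SZZZ}. For monotone functions over a matroid, local search on colored bases reaches $1-1/e-\eps$~\cite{BF24b,Terao}.

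The second line derandomizes continuous algorithms. Buchbinder and Feldman~\cite{BF25} introduced the \emph{extended multilinear extension} (EME), proved a deterministic pipage rounding theorem for it, and obtained $1/e-\eps$ for a matroid. Chen, Gao, Lin, Sun and Zhang~\cite{CGLSZ} used the EME to reach $0.385-O(\eps)$ for a matroid and $1/e-O(\eps)$ for a knapsack. Better ratios have since been obtained with more machinery. The $0.401$-approximation of~\cite{CLSZ} adds recursive guides and a derandomized double greedy to the EME and its rounding theorem. The optimal threshold $\chi\ge2\sqrt3-3$ is approached in~\cite{Threshold} by means of a family of linear programs, a Gaussian comparison theorem and matroid partition.

Much of the difficulty of the EME proofs for matroids lies in the rounding theorem. Pipage steps create fractional coordinates, and each one doubles the cost of evaluating the EME. To limit their number, the procedure of~\cite{BF25} recurses on tight sets of the matroid polytope in a carefully chosen order. This suggests a question.

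\emph{Is there an elementary proof of the deterministic $0.385$ guarantee, with the rounding included?}

\paragraph{Our Contribution.}
We give such a proof. We maximize a non-negative submodular function under one of two constraints, and write $\OPT$ for an optimal feasible set.
\begin{itemize}
\item \textbf{Matroid constraints.} The feasible sets are the independent sets of a matroid $\M=(\N,\I)$. Thus $\I$ is non-empty and closed under subsets, and it has the \emph{augmentation property}: if $S,T\in\I$ and $|S|>|T|$, then $T+u\in\I$ for some $u\in S\setminus T$.
\item \textbf{Knapsack constraints.} Given weights $w:\N\to\R_{\ge0}$ and a budget $B$, a set $S$ is feasible when $w(S)=\sum_{u\in S}w(u)\le B$.
\end{itemize}

For matroids we keep the plan of Buchbinder and Feldman~\cite{BF19}, with a discrete guide as in~\cite{CNPK,CGLSZ}. We find a local optimum, grow a second solution that avoids it at first, and return the better of the two. The proof becomes simpler in three places.

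The main change is in the rounding. We run the swap rounding of Chekuri et al.~\cite{CVZ} and assign a new color to each element that survives a swap. The sample space then never grows, so no polytope, tight set or recursion is needed (Lemma~\ref{lem:merge}). Second, we sample a fixed number of colors in the greedy phase, which gives a recurrence with no error term (Lemma~\ref{lem:split}). Third, the ratio follows from a table of four inclusion probabilities. This replaces the step-by-step estimates of~\cite{CGLSZ} and the solution of the two-phase recurrence that is quoted there.

\begin{theorem}\label{thm:matroid}
Let $f:2^\N\to\R_{\ge0}$ be submodular, let $\M=(\N,\I)$ be a matroid, and let $\eps\in(0,1)$. Algorithm~\ref{alg:main} is deterministic, makes $O(n^3/\eps)+O_\eps(n^2)$ queries, and returns $S\in\I$ with
\[
f(S)\ge(0.3852-O(\eps))f(\OPT).
\]
In particular, some absolute constant $\eps=\eps_0$ gives ratio $0.385$ with $O(n^3)$ queries.
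\end{theorem}

For a knapsack, no second optimization or rounding procedure is needed. Gupta et al.~\cite{GNR} showed how to replace a knapsack by polynomially many partition matroids, and \cite{Threshold} adapted their reduction to deterministic submodular maximization. We follow the same route and include a proof.

\begin{theorem}\label{thm:knapsack}
Let $f:2^\N\to\R_{\ge0}$ be submodular, let $(w,B)$ be a knapsack constraint, and let $\eps\in(0,1/2]$. Algorithm~\ref{alg:knapsack} is deterministic, makes $O_\eps(n^{O(\eps^{-1}\log\eps^{-1})})$ queries, and returns $S$ with $w(S)\le B$ and $f(S)\ge(0.385-\eps)f(\OPT)$.
\end{theorem}

These theorems imply the guarantees of Theorems~1 and~2 of~\cite{CGLSZ}, through different algorithms (see Table~\ref{tab:compare}). The simplification has two costs. Our rounding loses a factor $1-O(\eps)$, whereas that of~\cite{BF25} is lossless. Also, the constant hidden by $O_\eps$ in Theorem~\ref{thm:matroid} is $2^{O(\eps^{-6})}$, against $2^{O(\eps^{-4})}$ in~\cite{CGLSZ}. Since $\eps=\eps_0$ already gives $0.385$, neither cost weakens the asymptotic statement.

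\begin{table}[ht]
\centering\small
\caption{Deterministic algorithms for non-monotone submodular maximization.}
\label{tab:compare}
\begin{tabular}{lllll}
\toprule
Constraint & Ratio & Stated queries & Main tools & Reference\\
\midrule
Matroid & $1/e-\eps$ & $O_\eps(n^5\log^2n)$ & EME, pipage & \cite{BF25}\\
 & $0.385-O(\eps)$ & $O_\eps(n^5)$ & EME, pipage & \cite{CGLSZ}\\
 & $0.401$ & $\mathrm{poly}(n)$ & EME, pipage, recursion & \cite{CLSZ}\\
 & $\chi-\eps$ & $n^{O_\eps(1)}$ & LPs, Gaussian comparison & \cite{Threshold}\\
 & $0.385$ & $O(n^3)$ & basis exchange & Theorem~\ref{thm:matroid}\\
\midrule
Knapsack & $1/e-O(\eps)$ & $O_\eps(n^{\eps^{-2}})$ & EME, pipage & \cite{CGLSZ}\\
 & $\chi-\eps$ & $n^{O_\eps(1)}$ & reduction to matroids & \cite{Threshold}\\
 & $0.385-\eps$ & $O_\eps(n^{O(\eps^{-1}\log\eps^{-1})})$ & reduction to matroids & Theorem~\ref{thm:knapsack}\\
\bottomrule
\end{tabular}
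\end{table}

\paragraph{Organization.}
Section~\ref{sec:pre} defines colored sets and their samples. Section~\ref{sec:matroid} treats local search, the greedy phase and rounding in turn, and then proves Theorem~\ref{thm:matroid}. Section~\ref{sec:knapsack} deduces Theorem~\ref{thm:knapsack}, and Section~\ref{sec:conclusion} concludes.

\section{Preliminary}\label{sec:pre}

A \emph{query} asks for a value $f(S)$ or tests whether $S\in\I$. Throughout, $g$ denotes a non-negative submodular function. For any random set $Y$, the function $A\mapsto\E\,g(A\cup Y)$ is again non-negative and submodular. Note that $g(u\mid A)=0$ for $u\in A$, and that $g(A\cup Q)-g(A)\le\sum_{u\in Q}g(u\mid A)$ for all $A$ and $Q$. Ties are broken in a fixed order.

\paragraph{Exchange Properties.}
The next lemma is the only result that we take from the literature.

\begin{lemma}[Brualdi~\cite{Brualdi}]\label{lem:exchange}
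Let $S,Q\in\I$.
\begin{enumerate}
\item[(a)] If $|S|=|Q|$, then for every $s\in S\setminus Q$ there is $u\in Q\setminus S$ such that both $S-s+u$ and $Q-u+s$ are independent.
\item[(b)] The symmetric difference $S\triangle Q$ can be partitioned into singletons and pairs $\{s,u\}$ with $s\in S\setminus Q$ and $u\in Q\setminus S$, so that $S\triangle P\in\I$ for every part $P$.
\end{enumerate}
\end{lemma}

For $|S|=|Q|$, these are the symmetric and bijective basis exchange properties \cite[Theorem~39.12 and Corollary~39.12a]{Schrijver}, applied to the truncation of $\M$ to rank $|S|$. For (b) with unequal sizes, first augment the smaller set from the larger one, and let the elements used be the singletons.

\paragraph{Random Sets.}
We use one form of the standard lower bound given by the Lov\'asz extension~\cite{Lovasz}; compare \cite[Lemma~2.2]{BFNS}.

\begin{lemma}\label{lem:gap}
Let $A\subseteq\N$ and $\alpha,\beta\in[0,1]$. Suppose that a random set $X$ contains each element of $A$ with probability at least $\alpha$, and each other element with probability at most $\beta$. Then $\E\,g(X)\ge(\alpha-\beta)g(A)$.
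\end{lemma}

\begin{proof}
We may assume $\alpha>\beta$. Order the elements so that $p_j=\Pr[u_j\in X]$ is non-increasing. Put $p_0=1$, $p_{n+1}=0$ and $V_j=\{u_1,\dots,u_j\}$. Submodularity gives $g(X)\ge g(\emptyset)+\sum_{u_j\in X}g(u_j\mid V_{j-1})$, so
\[
\E\,g(X)\ge g(\emptyset)+\sum_{j=1}^np_j\,g(u_j\mid V_{j-1})=\sum_{j=0}^n(p_j-p_{j+1})\,g(V_j).
\]
All terms on the right are non-negative. For $j=|A|$ we have $V_j=A$ and $p_j-p_{j+1}\ge\alpha-\beta$.
\end{proof}

\paragraph{Colored Sets.}
Fix
\[
m=3\lceil1/\eps\rceil,\qquad\delta=1/m,\qquad L=m^5.
\]
A \emph{colored set} is a set $S\subseteq\N$ in which each element has a color from $\{1,\dots,L\}$. An element may have different colors in different colored sets. For a multiple $p$ of $\delta$ in $(0,1]$, we define two random subsets of $S$. Each consists of the elements whose color is selected.
\begin{itemize}
\item For $S[p]$, select a uniformly random set of exactly $pL$ colors.
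\item For $S\langle p\rangle$, toss an independent coin for each color, selecting it with probability $p$.
\end{itemize}
In particular, $S[1]=S$. Samples of different colored sets are independent unless we say otherwise. Every expectation that our algorithms evaluate involves at most $m+1$ samples. It is therefore computed exactly, by enumeration, with at most $2^{(m+1)L}=O_\eps(1)$ queries.

The first kind of sample is suited to insertions.

\begin{observation}\label{obs:insert}
Let $X=S[p]\cup Y$, where $Y$ is independent of the selected colors, and let $u\notin S$. Inserting $u$ into $S$ with the best color changes $\E\,g(X)$ by at least $p\,\E\,g(u\mid X)$.
\end{observation}

\begin{proof}
Let $J$ be the set of selected colors. Giving $u$ the color $c$ changes the expectation by $\E[\one_{c\in J}\,g(u\mid X)]$. Since $|J|=pL$ in every outcome, the average of this over $c$ is $p\,\E\,g(u\mid X)$.
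\end{proof}

The second kind is suited to deletions, as we will see in Section~\ref{sec:round}. Passing from the first kind to the second costs little.

\begin{lemma}\label{lem:coins}
If $\delta\le p\le1-\delta$, then $\E\,g(S\langle p\rangle)\ge(1-\delta^2)\,\E\,g(S[p])$.
\end{lemma}

\begin{proof}
Let $k=pL$ and $h=\min\{k,L-k\}\ge m^4$. Take a uniformly random order of the colors and an independent $K\sim\mathrm{Bin}(L,p)$. Selecting the first $k$ colors realizes $S[p]$, and selecting the first $K$ realizes $S\langle p\rangle$.

Condition on the unordered set of the first $k$ colors. An element of $S[p]$ is missing from $S\langle p\rangle$ with probability $\E(k-K)_+/k$. Any other element lies in $S\langle p\rangle$ with probability at most $\E(K-k)_+/(L-k)$. Since $\operatorname{Var}K=k(L-k)/L\le h$, these two numbers sum to at most
\[
\E|K-k|/h\le1/\sqrt h\le\delta^2.
\]
Apply Lemma~\ref{lem:gap} with $A=S[p]$, and then remove the conditioning.
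\end{proof}

\section{Matroid Constraints}\label{sec:matroid}

The algorithm first finds an approximate local optimum $Z$. It then builds colored independent sets $T_1,\dots,T_m$, of which the first third avoid $Z$. Finally, it merges them into one independent set. We write
\[
R_i=T_1[\delta]\cup\dots\cup T_i[\delta],\qquad R_0=\emptyset.
\]

\begin{algorithm}[H]
\caption{\textsc{Main}$(\M,f,\eps)$}\label{alg:main}
$Z\gets\textsc{LocalSearch}(f)$\;
\For{$i=1$ \KwTo $m$}{
  $U_i\gets\N\setminus Z$ if $i\le m/3$, and $U_i\gets\N$ otherwise\;
  $T_i\gets\textsc{Split}(g,U_i)$, where $g(A)=\E\,f(A\cup R_{i-1})$\;
}
$C_1\gets T_1$\;
\For{$i=2$ \KwTo $m$}{
  let $g(A)=\E\,f(A\cup T_{i+1}[\delta]\cup\dots\cup T_m[\delta])$\;
  $C_i\gets\textsc{Merge}(g,C_{i-1},(i-1)\delta,T_i,\delta)$\;
}
\Return whichever of $Z$ and $C_m$ has the larger value\;
\end{algorithm}

\subsection{Discrete Local Search}

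\textsc{LocalSearch} starts from $Z_0=\emptyset$. For $0\le t<mn$, it lets $Z_{t+1}$ be the most valuable independent set obtained from $Z_t$ by deleting at most one element and adding at most one element. It returns the set $Z=Z_t$ whose improvement $f(Z_{t+1})-f(Z_t)$ is smallest. This takes $O(mn^3)$ queries. The analysis is the usual one~\cite{LMNS}.

\begin{lemma}\label{lem:local}
For every $Q\in\I$, we have $f(Z\cup Q)+f(Z\cap Q)\le2f(Z)+\delta f(\OPT)$.
\end{lemma}

\begin{proof}
The $mn$ improvements sum to at most $f(\OPT)$. Hence no move improves $Z$ by more than $\delta f(\OPT)/n$. Partition $Z\triangle Q$ as in Lemma~\ref{lem:exchange}(b). There are at most $n$ parts $P$, and each is a legal move. Using submodularity in the first two steps, we get
\begin{align*}
f(Z\cup Q)+f(Z\cap Q)-2f(Z)
&\le\sum_{u\in Q\setminus Z}f(u\mid Z)-\sum_{s\in Z\setminus Q}f(s\mid Z-s)\\
&\le\sum_P\bigl(f(Z\triangle P)-f(Z)\bigr)\le\delta f(\OPT).\qedhere
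\end{align*}
\end{proof}

\subsection{Deterministic Aided Greedy}

\paragraph{Split Algorithm.}
Each round runs the greedy algorithm on element--color pairs. This is the idea of the \textsc{Split} procedure of~\cite{BF25}, applied here to the objective $\E\,g(T[\delta])$. One call makes $O_\eps(n^2)$ queries.

\begin{algorithm}[H]
\caption{\textsc{Split}$(g,U)$}
$T\gets\emptyset$\;
\While{\rm inserting some $u\in U\setminus T$ with some color keeps $T$ independent and strictly increases $\E\,g(T[\delta])$}{
  make such an insertion with the largest increase\;
}
\Return $T$\;
\end{algorithm}

\begin{lemma}\label{lem:split}
For every independent $Q\subseteq U$, the output $T$ satisfies
\[
\E\,g(T[\delta])-g(\emptyset)\ge\delta\,\bigl(\E\,g(T[\delta]\cup Q)-\E\,g(T[\delta])\bigr).
\]
\end{lemma}

\begin{proof}
For $t\in T$, let $\Delta_t>0$ be the increase when $t$ was inserted, and let $T_{<t}$ be the colored set just before that insertion. Sample all these sets with the same selected colors, so that $T_{<t}[\delta]\subseteq T[\delta]$. Put $\mu_u=\E\,g(u\mid T[\delta])$. The left side of the claim equals $\sum_{t\in T}\Delta_t$, and the right side is at most $\sum_{u\in Q}\delta\mu_u$.

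Partition $T\triangle Q$ by Lemma~\ref{lem:exchange}(b). We bound $\delta\mu_u$ for each $u\in Q$ using Observation~\ref{obs:insert}.
\begin{itemize}
\item Suppose $\{u\}$ is a part. Then $T+u\in\I$, and $\delta\mu_u\le0$ because the algorithm stopped.
\item Suppose $\{t,u\}$ is a part. Then $T_{<t}+u\subseteq T-t+u$ is independent, so $u$ was available when $t$ was chosen. Hence $\Delta_t\ge\delta\,\E\,g(u\mid T_{<t}[\delta])\ge\delta\mu_u$.
\item Suppose $u\in T$. Then $\Delta_u\ge\delta\,\E\,g(u\mid T_{<u}[\delta])$. The outcomes with $u\in T[\delta]$ contribute exactly $\Delta_u>0$ to this expectation. The remaining outcomes contribute at least $\mu_u$, by submodularity. Hence $\Delta_u\ge\delta\mu_u$.
\end{itemize}
No $\Delta_t$ is used twice, so summing over $u\in Q$ proves the claim.
\end{proof}

\paragraph{The Greedy Phase.}
We combine the guarantees of the $m$ rounds into a comparison with a single random set. Let $\tau_u$ be the fraction of rounds in which $u$ is allowed. Thus $\tau_u=2/3$ for $u\in Z$, and $\tau_u=1$ otherwise.

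\begin{lemma}\label{lem:greedy}
There is a random set $X$ such that $\E\,f(R_m)\ge\E\,f(X)$ and
\begin{align*}
\Pr[u\in X]&\ge1-e^{-\tau_u}-O(\delta)&&\text{for }u\in\OPT,\\
\Pr[u\in X]&\le1-(1+\tau_u)e^{-\tau_u}+O(\delta)&&\text{for }u\notin\OPT.
\end{align*}
\end{lemma}

\begin{proof}
Let $Q_i=\OPT\cap U_i$ and $q=1/(1+\delta)$. In round $i$, Lemma~\ref{lem:split} with $Q=Q_i$ rearranges to
\[
\E\,f(R_i)\ge q\,\E\,f(R_{i-1})+(1-q)\,\E\,f(R_i\cup Q_i).
\]
Independently of the samples, choose $X$ to be $R_i\cup Q_i$ with probability $(1-q)q^{m-i}$ for $1\le i\le m$, and to be $\emptyset$ with the remaining probability $q^m$. Unrolling the recurrence gives $\E\,f(R_m)\ge\E\,f(X)$.

An element $u$ is allowed in exactly the last $d=\tau_um$ rounds. If $u\in\OPT$, then $u\in Q_i$ in those rounds, so $\Pr[u\in X]\ge1-q^d$. If $u\notin\OPT$, then $u$ lies in no $Q_i$ and in no $R_i$ with $i\le m-d$. Moreover, $\Pr[u\in R_{m-d+j}]\le1-(1-\delta)^j$. Since $q\ge1-\delta$,
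\[
\Pr[u\in X]\le\sum_{j=1}^d(1-q)q^{d-j}\bigl(1-(1-\delta)^j\bigr)\le1-q^d-d(1-q)(1-\delta)^d.
\]
Finally, $q^d$ and $(1-\delta)^d$ are both within $O(\delta)$ of $e^{-\tau_u}$, and $d(1-q)=\tau_u/(1+\delta)$.
\end{proof}

\subsection{Rounding}\label{sec:round}

\textsc{Merge} takes colored independent sets $S$ and $T$ with sampling rates $a$ and $b$. These rates are positive multiples of $\delta$ with $a+b\le1$. It empties $S$ and $T$ while building one colored set $C$ with rate $a+b$, and it is guided by the potential
\[
\Psi=\E\,g\bigl(S\langle a\rangle\cup T\langle b\rangle\cup C[a+b]\bigr).
\]
The sets that lose elements are sampled by coins. The set that gains elements is sampled with a fixed number of colors.

\begin{algorithm}[H]
\caption{\textsc{Merge}$(g,S,a,T,b)$}
$C\gets\emptyset$\;
\While{$S\cup T\ne\emptyset$}{
  \uIf{$S\cap T\ne\emptyset$}{
    $P\gets\{u\}$ for some $u\in S\cap T$\;
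  }
  \uElseIf{$|S|\ne|T|$}{
    $P\gets\{u\}$ for some $u\in S\cup T$ with $(C\cup S)+u\in\I$ and $(C\cup T)+u\in\I$\;
  }
  \Else{
    $P\gets\{s,t\}$ for some $s\in S$, $t\in T$ with $(C\cup S)-s+t\in\I$ and $(C\cup T)-t+s\in\I$\;
  }
  delete the elements of $P$ from $S$ and from $T$\;
  insert at most one element of $P$ into $C$, making the choice (including the color) that maximizes $\Psi$\;
}
\Return $C$\;
\end{algorithm}

\begin{lemma}\label{lem:merge}
\textsc{Merge} makes $O_\eps(n)$ evaluations of $g$ and $O(n^2)$ independence queries. Its output $C$ is independent and, in terms of the input sets $S$ and $T$,
\[
\E\,g(C[a+b])\ge(1-\delta^2)^2\,\E\,g(S[a]\cup T[b]).
\]
\end{lemma}

\begin{proof}
\emph{Feasibility.} We maintain that $C$ is disjoint from $S\cup T$ and that $C\cup S$ and $C\cup T$ are independent. Given this invariant, $P$ exists by augmentation in the second case and by Lemma~\ref{lem:exchange}(a) in the third. It is found with $O(n)$ queries, since $s$ can be fixed arbitrarily. The conditions on $P$ preserve the invariant whichever insertion is made. Each iteration shrinks $S\cup T$, so there are at most $n$ iterations.

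\emph{Value.} By two applications of Lemma~\ref{lem:coins}, the initial potential is at least the right side of the claim. The final potential is the left side. It remains to show that no iteration decreases $\Psi$.

Write the random set in $\Psi$ before the deletion as $X\cup Y$, where $Y\subseteq P$ and $X\cap P=\emptyset$. After the deletion, the random set is $X$. For $u\in P$, put
\[
p_u=\Pr[u\in Y],\qquad\mu_u=\E\,g(u\mid X),
\]
and let $\mu=\max\{0,\max_{u\in P}\mu_u\}$. Since $P$ contains at most one element of $S$ and at most one element of $T$, we have $\sum_{u\in P}p_u\le a+b$.

Whether $u\in Y$ is decided by one coin, or by two if $u\in S\cap T$. Fix all the other randomness. Then $u\notin Y$ exactly when all of these coins fail. That outcome makes $X$ smallest, and so it makes $g(u\mid X)$ largest. Averaging over the other randomness gives $\E[\one_{u\notin Y}\,g(u\mid X)]\ge(1-p_u)\mu_u$. Equivalently, $\E[\one_{u\in Y}\,g(u\mid X)]\le p_u\mu_u$. The deletion therefore lowers $\Psi$ by
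\[
\E\bigl[g(X\cup Y)-g(X)\bigr]\le\sum_{u\in P}\E\bigl[\one_{u\in Y}\,g(u\mid X)\bigr]\le\sum_{u\in P}p_u\mu_u\le(a+b)\mu.
\]
By Observation~\ref{obs:insert}, inserting $u$ into $C$ with its best color gains at least $(a+b)\mu_u$. Inserting nothing gains $0$. So the insertion step gains at least $(a+b)\mu$.
\end{proof}

\subsection{Proof of the Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Both $Z$ and $C_m$ are independent. The local search makes $O(n^3/\eps)$ queries, and the calls to \textsc{Split} and \textsc{Merge} make $O_\eps(n^2)$ in total.

The quantity $\E\,f(C_i[i\delta]\cup T_{i+1}[\delta]\cup\dots\cup T_m[\delta])$ equals $\E\,f(R_m)$ for $i=1$ and $f(C_m)$ for $i=m$. By Lemma~\ref{lem:merge}, each merge retains at least a $(1-\delta^2)^2$ fraction of it. With $X$ as in Lemma~\ref{lem:greedy}, we obtain
\begin{equation}\label{eq:C}
f(C_m)\ge(1-2\delta)\,\E\,f(R_m)\ge(1-2\delta)\,\E\,f(X).
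\end{equation}
Next, add the inequalities of Lemma~\ref{lem:local} for $Q=\OPT$ and for $Q=Z\cap\OPT$, with weights $0.12$ and $0.026$ respectively. This gives
\begin{equation}\label{eq:Z}
0.266\,f(Z)\ge0.12\,f(Z\cup\OPT)+0.146\,f(Z\cap\OPT)-\delta f(\OPT).
\end{equation}
Let $Y$ equal $X$, $Z\cup\OPT$ or $Z\cap\OPT$, with probabilities proportional to $1$, $0.12$ and $0.146$. By \eqref{eq:C}, \eqref{eq:Z} and non-negativity, the output $S$ satisfies
\[
f(S)\ge\frac{f(C_m)+0.266\,f(Z)}{1.266}\ge(1-2\delta)\,\E\,f(Y)-\delta f(\OPT).
\]
Lemma~\ref{lem:greedy} bounds the inclusion probabilities of $Y$ as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ll}
u\text{ lies in}&\multicolumn{2}{l}{1.266\cdot\Pr[u\in Y]\text{, up to }O(\delta)}\\\hline
\OPT\setminus Z&\ge1-e^{-1}+0.12&>0.7521\\
\OPT\cap Z&\ge1-e^{-2/3}+0.266&>0.7521\\
Z\setminus\OPT&\le1-\frac53e^{-2/3}+0.12&<0.2644\\
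\N\setminus(Z\cup\OPT)&\le1-2e^{-1}&<0.2644
\end{array}
\]
Since $(0.7521-0.2644)/1.266>0.3852$, Lemma~\ref{lem:gap} gives $\E\,f(Y)\ge(0.3852-O(\delta))f(\OPT)$. The theorem follows because $\delta\le\eps$.
\end{proof}

\section{Knapsack Constraints}\label{sec:knapsack}

Let $k=\lceil1/\eps\rceil$. The algorithm guesses fewer than $k$ elements and replaces the remaining knapsack by a list of partition matroids. It then applies Theorem~\ref{thm:matroid} to each of them, with the constant $\eps_0$ that gives ratio $0.385$. Recall that a \emph{partition matroid} divides its ground set into classes and limits the number of elements taken from each class.

\begin{algorithm}[H]
\caption{\textsc{Knapsack}$(f,w,B,\eps)$}\label{alg:knapsack}
\ForEach{\rm $E\subseteq\N$ with $|E|<k$ and $w(E)\le B$}{
  $W\gets(B-w(E))/(1+1/k)$\;
  \ForEach{\rm matroid $\M$ on $\N\setminus E$ listed by Lemma~\ref{lem:partition} for $W$}{
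    record the set $E\cup\textsc{Main}(\M,f(\cdot\cup E),\eps_0)$\;
  }
}
\Return the most valuable recorded set\;
\end{algorithm}

\subsection{Enumerate Elements}

Guessing a few heavy elements leaves room to round the other weights.

\begin{lemma}\label{lem:enumerate}
There are disjoint sets $E,Q\subseteq\OPT$ with $|E|<k$ such that
\[
f(E\cup Q)\ge(1-1/k)f(\OPT)\qquad\text{and}\qquad w(E)+(1+1/k)w(Q)\le B.
\]
\end{lemma}

\begin{proof}
List $\OPT$ as $o_1,o_2,\dots$ by non-increasing weight. For $1\le j\le k$, let $G_j=\{o_i:i\equiv j\pmod k\}$. Applying Lemma~\ref{lem:gap} to $\OPT\setminus G_j$ with a uniformly random $j$ shows that some $j$ has $f(\OPT\setminus G_j)\ge(1-1/k)f(\OPT)$.

For this $j$, put $E=\{o_i:i<j\}$ and $Q=\OPT\setminus(E\cup G_j)$. Each element of $G_j$ is at least as heavy as each of the (at most) $k-1$ elements that immediately follow it, and these elements make up $Q$. Hence $w(Q)\le k\,w(G_j)$, and so $w(E)+(1+1/k)w(Q)\le w(\OPT)\le B$.
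\end{proof}

\subsection{Reduction to Partition Matroids}

\begin{lemma}[after {\cite[Lemma~3.3]{GNR}}]\label{lem:partition}
Given $V\subseteq\N$ and $W\ge0$, one can list $(kn)^{O(k\log k)}$ partition matroids on $V$, without any queries, that have the following properties. Every independent set of a listed matroid has weight at most $(1+1/k)W$. Every subset of $V$ of weight at most $W$ is independent in some listed matroid.
\end{lemma}

\begin{proof}
If $W=0$, list the single matroid that allows exactly the sets of weight zero. Otherwise put $\gamma=1/(4k)$, $K=\lceil\log_{1+\gamma}(n/\gamma)\rceil$ and $\theta=\gamma W/K$. For $1\le j\le K$, let
\[
\omega_j=W(1+\gamma)^{-j},\qquad V_j=\{u\in V:\omega_j<w(u)\le(1+\gamma)\omega_j\}.
\]
List one matroid for each vector $z$ of $K$ non-negative integers with $\sum_jz_j\le K/\gamma+K$. This matroid forbids the elements heavier than $W$ and allows $\lfloor z_j\theta/\omega_j\rfloor$ elements of $V_j$. It places no limit on the remaining elements, each of which weighs at most $\gamma W/n$.

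An independent set has weight at most
\[
\gamma W+(1+\gamma)\theta\sum_jz_j\le\gamma W+(1+\gamma)^2W\le(1+1/k)W.
\]
Conversely, let $Q\subseteq V$ have $w(Q)\le W$, and take $z_j=\lceil w(Q\cap V_j)/\theta\rceil$. Then $\sum_jz_j\le K/\gamma+K$ and $|Q\cap V_j|\le z_j\theta/\omega_j$, so $Q$ is independent in the matroid of $z$.

The list has $\binom{(4k+2)K}{K}\le(e(4k+2))^K$ members, and $K=O(k\log(kn))$.
\end{proof}

\subsection{Proof of the Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:knapsack}]
Every recorded set has weight at most $w(E)+(1+1/k)W=B$. Consider the iteration that tries the set $E$ of Lemma~\ref{lem:enumerate}. There $w(Q)\le W$, so $Q$ is independent in one of the listed matroids. By Theorem~\ref{thm:matroid}, the set recorded for that matroid has value at least
\[
0.385\,f(E\cup Q)\ge0.385\,(1-1/k)f(\OPT)\ge(0.385-\eps)f(\OPT).
\]
There are at most $(n+1)^k(kn)^{O(k\log k)}$ calls to \textsc{Main}, and each makes $O(n^3)$ queries.
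\end{proof}

Taking $\eps=0.01$ gives a ratio above $1/e$ with $O(n^c)$ queries, for an absolute constant $c$. This implies the knapsack guarantee of~\cite{CGLSZ}, namely ratio $1/e-O(\eps)$ with $O_\eps(n^{\eps^{-2}})$ queries. Indeed, the query bound holds once $\eps\le c^{-1/2}$, and for larger $\eps$ the $O(\eps)$ term makes that guarantee trivial.

\section{Conclusion}\label{sec:conclusion}

The deterministic ratio $0.385$ needs only local search, a greedy algorithm and symmetric exchanges, once the independent sets are colored. A fixed number of selected colors controls insertions, independent coins control deletions, and Lemma~\ref{lem:coins} connects the two.

Two questions remain. Our expectations are computed by enumeration, so the constants are far too large for practical use. It would be useful to replace them by a sample space of size polynomial in $1/\eps$. Also, \textsc{Merge} does not depend on how its input sets were built. It may therefore help to simplify the deterministic algorithms with better ratios~\cite{CLSZ,Threshold}.

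\end{document}
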